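\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=25mm]{geometry}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}

\title{The complete set of transverse plasmon spectra\\
of inhomogeneous layered superconductors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all $c$-axis dielectric functions of a Josephson coupled
stack which are compatible with a given distribution of interlayer
couplings, when the couplings and the stiffness of the planes may vary
in all three directions. The loss spectrum has a lower edge and a fixed
first moment, and the multilayer formula of van der Marel and Tsvetkov
becomes an inequality. We prove by construction that these three
conditions are also sufficient, for any number of junction types and any
strength of the disorder. With two junction types uniform planes
suffice, and we obtain the largest oscillator strength of the transverse
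plasmon at every frequency. For single layer compounds a
non-perturbative bound indicates that disorder on the atomic scale is
too weak to explain the conductivity peak of
La$_{1.85}$Sr$_{0.15}$CuO$_4$.
\end{abstract}

\section{INTRODUCTION}

For thirty years the $c$-axis optical spectra of cuprates with
inequivalent junctions have been analysed with the multilayer formula of
van der Marel and Tsvetkov~\cite{mt}, in which the junctions are added
in series. It predicted the transverse optical plasmon of bilayer
compounds~\cite{gruninger,dulic}, and it is used to infer a distribution
of couplings from the line shape of
La$_{2-x}$Sr$_x$CuO$_4$~\cite{mt,dordevic}. The theory has been extended
to finite electronic compressibility~\cite{koyama,mt2,helm} and to
general wavevectors~\cite{sellati}. In these extensions each junction is
still uniform along the planes. Lateral disorder has been treated with
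self-consistent approximations, by Koshelev and
Bulaevskii~\cite{koshelev} and recently by G\'omez Salvador
{\em et al.}~\cite{gomez}. Here we solve the following problem exactly:
given only the volume distribution of the couplings, which spectra can
occur?

The corresponding question is a classical one for composites. The bounds
of Wiener~\cite{wiener} and the spectral representation of Bergman,
Milton, Golden and Papanicolaou~\cite{bergman,golden,miltonbook} give
necessary conditions, and ours are obtained by the same methods. The
difficult part is sufficiency. It is known for two isotropic phases in
two dimensions~\cite{milton86}. For two isotropic phases in three
dimensions there is a recent criterion which involves an infinite
sequence of network tests~\cite{bogdan}. We know of no earlier explicit
criterion for the whole frequency dependence with an arbitrary number of
phases in prescribed proportions. For the Josephson stack we obtain one
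by combining an interpolation theorem of Ameur~\cite{ameur} with a
construction of coupled columns.

\section{RESULTS}

We use the linearized Lawrence-Doniach model~\cite{lawrence} at
$\vec k\to0$, with the field along $c$. The stack has a period of $N$
planes and a periodic lateral cell, both arbitrarily large. As in
Ref.~\cite{mt} the background constant $\epsilon_\infty$ and the
quasi-particle conductivity $\sigma_n$ along $c$ are uniform, and
retardation is neglected. The current in the planes is a supercurrent.
Compressibility is discussed at the end of this section.

Let $x_m(\vec r)=\omega_{J,m}^2(\vec r)$ be the square of the local
screened Josephson frequency of junction $m$, which has thickness $d_m$.
Let $\Lambda_m(\vec r)$ be the stiffness of plane $m$, normalized so
that $\Lambda=c^2/\epsilon_\infty\lambda_{ab}^2$ in a homogeneous
crystal. In each stack $\Lambda$ lies between two positive constants,
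and is otherwise arbitrary. We write $\av{\cdots}$ for the volume
average and $\mu$ for the volume distribution of $x$. The lower and
upper ends of the support of $\mu$ are $a>0$ and $b<\infty$. Its mean is
$\bar x$ and its variance is $V$.

The phases $\phi_m(\vec r)$ are laterally periodic, and
$\phi_{m+N}-\phi_m$ is independent of $m$ and $\vec r$. Put
$e_m=(\phi_{m+1}-\phi_m)/d_m$. Up to a common factor the charging energy
is $\av{\dot e^2}$ and the potential energy is
\begin{equation}
 U=\av{x e^2+\Lambda|\nabla\phi|^2}.
 \label{U}
\end{equation}
A phase common to all planes has no inertia and is eliminated by
minimizing $U$. There remains a complete set of normal modes $e^{(j)}$,
orthonormal with respect to $\av{\cdots}$, with squared frequencies
$y_j$. A uniform driving current couples to $\av e$, and the mean
electric field is proportional to $\av{\dot e}$. Expanding in modes we
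obtain
\begin{equation}
 \epsilon=-\frac{\epsilon_\infty}{\omega^2}F(s),\qquad
 \frac1{F(s)}=\int\frac{d\nu(y)}{y+s},\qquad
 s=-\omega^2-\frac{4\pi i\omega\sigma_n}{\epsilon_\infty},
 \label{eps}
\end{equation}
where $\nu$ gives the weight $\av{e^{(j)}}^2$ to the point $y_j$. We
call $\nu$ the loss spectrum. The zeros of $F$ are the longitudinal
plasmons, and its poles are the transverse plasmons. For real $s>-a$ the
same expansion gives
\begin{equation}
 F(s)=\min_{\av e=1}\av{(x+s)e^2+\Lambda|\nabla\phi|^2}.
 \label{var}
\end{equation}
If $x$ does not depend on $\vec r$, the minimizer is $e\propto1/(x+s)$.
Then $\nu=\mu$, and $F$ equals
\begin{equation}
 F_0(s)=\Big[\int\frac{d\mu(x)}{x+s}\Big]^{-1},
 \label{F0}
\end{equation}
which is the formula of Ref.~\cite{mt}.

In general $\nu\ne\mu$, but three properties remain. First,
$U\ge a\av{e^2}$, so that $y_j\ge a$. Second, the field $e=1$ is
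admissible, with norm 1 and $U=\bar x$. Expanding it in modes shows that
$\nu$ has total weight 1 and mean $\bar x$. Third, the Schwarz
inequality $\av e^2\le\av{(x+s)e^2}\av{(x+s)^{-1}}$ and Eq.~(\ref{var})
give Wiener's bound $F\ge F_0$. Thus
\begin{gather}
 \nu\ \text{is a probability measure on}\ [a,\infty),\label{A}\\
 \int y\,d\nu(y)=\bar x,\label{B}\\
 \int\frac{d\nu(y)}{y+s}\le\int\frac{d\mu(x)}{x+s}
 \quad\text{for all }s>-a.\label{C}
\end{gather}
Inserting $1/(y+s)=1/s-y/s^2+y^2/[s^2(y+s)]$ in Eq.~(\ref{C}) and
letting $s\to\infty$ we find as a consequence
\begin{equation}
 {\rm Var}\,\nu\le V.
 \label{variance}
\end{equation}

We call a spectrum {\em attainable} if its $F(s)$ is, for all $s>-a$,
the limit of the functions $F$ of one sequence of stacks, each having
exactly the distribution $\mu$. The second moments are bounded by
Eq.~(\ref{variance}). This convergence is therefore the same as weak
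convergence of $\nu$, and it preserves Eqs.~(\ref{A})--(\ref{C}). It
implies convergence of $\epsilon$ at all real $\omega\ne0$ when
${\rm Re}\,\sigma_n>0$. A limit of attainable spectra is attainable, so
limits may be taken one after another. Our main result is that there are
no further restrictions:

\medskip\noindent
{\em A loss spectrum $\nu$ is attainable with the distribution of
couplings $\mu$ if and only if it satisfies
Eqs.~(\ref{A}), (\ref{B}) and (\ref{C}).}
\medskip

\noindent
We have shown necessity. Sufficiency is proved in the next section.

The result decides which transverse plasmons can exist. For $\sigma_n=0$
a spectrum which obeys Eq.~(\ref{B}) and has one transverse mode, of
frequency $\Omega$ and oscillator strength $\epsilon_\infty S>0$, is
\begin{equation}
 \frac{\epsilon}{\epsilon_\infty}=1-\frac{\bar x-S\Omega^2}{\omega^2}
 +\frac{S\Omega^2}{\Omega^2-\omega^2},\qquad
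 F=s+\bar x-\frac{S\Omega^4}{\Omega^2+s}.
 \label{one}
\end{equation}
Here $\nu$ consists of two points, one on each side of $\Omega^2$, so
Eq.~(\ref{A}) requires $\Omega^2>a$. When this holds, $F\ge F_0$
excludes zeros of $F$ at $s>-a$, and Eq.~(\ref{A}) follows. Hence
Eq.~(\ref{one}) is attainable precisely when
\begin{equation}
 \Omega^2>a,\qquad
 S\Omega^4\le\inf_{s>-a}\,(\Omega^2+s)\,[\,s+\bar x-F_0(s)\,].
 \label{Smax}
\end{equation}

For any spectrum $F=s+\bar x+o(1)$ at large $s$. For constant $\sigma_n$
the Kramers-Kronig relation then gives
\begin{equation}
 \int_{0^+}^\infty({\rm Re}\,\sigma-\sigma_n)\,d\omega
 =\frac{\epsilon_\infty\bar x}{8}\,W,\qquad W=1-\frac{F(0)}{\bar x}.
 \label{W}
\end{equation}
Such a transfer of weight out of the condensate is known from
Refs.~\cite{barabash,orenstein}. By Eq.~(\ref{C}) the laterally uniform
stack has the largest $W$ of all stacks with the same $\mu$.

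Part of this survives a finite compressibility. For equally spaced
planes and $\sigma_n=0$, the charging term $\av{e^2}$ is then replaced
by $\av{e\,(1-\alpha\Delta)^{-1}e}$, where $\Delta$ is the second
difference in $m$ and $\alpha\ge0$~\cite{koyama}. This form is at most
$\av{e^2}$, and the associated scalar product of $e$ with 1 is still
$\av e$. The arguments above therefore give Eqs.~(\ref{eps}), (\ref{A}),
(\ref{B}) and (\ref{W}) unchanged, and Eq.~(\ref{C}) for $-a<s\le0$.
Since $F(0)$ does not involve the charging term, $W$ is independent of
$\alpha$. The full characterization is claimed only for $\alpha=0$.

\section{ARTIFICIAL MULTILAYERS}

Let $\nu$ satisfy Eqs.~(\ref{A})--(\ref{C}). We first approximate its
$F$ by the minimum of a quadratic form in finitely many variables. We
then realize this form by a network of columns, and finally build the
network from superconducting planes. None of the choices below depends
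on $s$, and all estimates are for fixed $s>-a$.

\medskip\noindent
{\em Mapping the modes onto the junctions.}
For a pair of Hilbert norms let
${\cal K}(t,f)=\inf_{f=f_0+f_1}(\|f_0\|_0^2+t\|f_1\|_1^2)$. The pair is
called regular if the intersection of the two spaces is dense in each.
Ameur's theorem~\cite{ameur} states the following. If $f$ and $f'$
belong to two regular pairs, and ${\cal K}(t,f')\le{\cal K}(t,f)$ for
all $t>0$, then there is a linear map $T$ with $Tf=f'$ which increases
neither of the two norms.

For the pair $L^2(d\nu)$, $L^2((y-a+\delta)d\nu)$ with $\delta>0$,
pointwise minimization gives
\[
 {\cal K}(t,1)=1-\frac1t\int\frac{d\nu(y)}{y+s},\qquad
 s=-a+\delta+\frac1t .
\]
The same formula holds for $\mu$. Thus Eq.~(\ref{C}) supplies the
hypothesis of the theorem, with $f=1$ in the pair of $\nu$ and $f'=1$ in
the pair of $\mu$. We take the real part of $T$, and then a weak
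operator limit along a sequence $\delta\to0$. Neither operation
increases norms. We obtain a real linear map with
\begin{equation}
 T1=1,\qquad \int(Tg)^2d\mu\le\int g^2d\nu,\qquad
 \int(x-a)(Tg)^2d\mu\le\int(y-a)g^2d\nu .
 \label{T}
\end{equation}

Cover $[a,b]$ by consecutive half-open intervals of length $\eta$,
starting at $a$, and keep those with weight $w_i>0$ under $\mu$. Call
their left ends $x_i$, so that $x_1=a$. Let $R_ig$ be the $\mu$-average
of $Tg$ over interval $i$. By Eq.~(\ref{T}) and Jensen's inequality the
two quadratic forms
\[
 Q_1[g]=\int g^2d\nu-\sum_iw_i(R_ig)^2,\qquad
 Q_0[g]=\int(y-a)g^2d\nu-\sum_iw_i(x_i-a)(R_ig)^2
\]
are non-negative. By their definition
\begin{equation}
 \int(y+s)g^2d\nu=\sum_iw_i(x_i+s)(R_ig)^2+(a+s)Q_1[g]+Q_0[g].
 \label{split}
\end{equation}
Since $Q_1[1]=0$, the constant function is a null vector of $Q_1$. Hence
$Q_1[g]=Q_1[g-1]$ and $\sum_iw_iR_ig=\int g\,d\nu$. By Eq.~(\ref{B}),
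$Q_0[1]=\bar x-\sum_iw_ix_i\le\eta$. Replacing $Q_0[g]$ by $Q_0[g-1]$
therefore changes the square root of Eq.~(\ref{split}) by at most
$\sqrt\eta$.

The minimum of the left side of Eq.~(\ref{split}) under the condition
$\int g\,d\nu=1$ is $F(s)$. The minimizer $g\propto1/(y+s)$ is a uniform
limit of step functions. We may thus use the step functions of a finite
partition of $[a,\infty)$, which is refined at the end. Write them as
$g=1+\sum_{l=1}^p\zeta_lg_l$ with $\int g_l\,d\nu=0$. Then
$R_ig=1+r_i\cdot\zeta$, with vectors $r_i\in\mathbb R^p$ that satisfy
$\sum_iw_ir_i=0$. Also $Q_1[g-1]=\sum_{k=1}^p(\beta_k\cdot\zeta)^2$ for
some vectors $\beta_k$, and $Q_0[g-1]=\zeta\cdot Q\zeta$ for some matrix
$Q\ge0$. As $\eta\to0$ and the partition is refined, $F$ is the limit of
\begin{equation}
 \min_\zeta\Big[\sum_iw_i(x_i+s)(1+r_i\cdot\zeta)^2
 +(a+s)\sum_k(\beta_k\cdot\zeta)^2+\zeta\cdot Q\zeta\Big].
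 \label{finite}
\end{equation}

The middle term can be supplied by a vanishing volume of the weakest
junctions. For each $k$ we add to the first sum two entries with
coupling $a$, weight $\delta/2$ and vectors $\pm\beta_k/\sqrt\delta$.
Together they contribute $(a+s)[\delta+(\beta_k\cdot\zeta)^2]$, and they
preserve $\sum w_ir_i=0$. We drop the middle term, add
$\delta|\zeta|^2$, and divide by $1+p\delta$ to normalize the weights.
As $\delta\to0$ the minimum tends to Eq.~(\ref{finite}).

For fixed $\delta$ a linear change of $\zeta$ turns the last term into
$|\zeta|^2$. The minimum is then continuous in $w_i$ and $r_i$. We may
therefore take these to be rational, keeping $\sum w_i=1$ and
$\sum w_ir_i=0$. We rescale $\zeta$ to clear the denominators of the
$r_i$, and repeat entries to make all weights equal. It follows that
Eq.~(\ref{finite}) is a limit of functions
\begin{equation}
 \Phi(s)=\min_\zeta\Big[\frac1n\sum_{i=1}^n(x_i+s)(1+r_i\cdot\zeta)^2
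 +\gamma|\zeta|^2\Big],\qquad r_i\in\mathbb Z^p,\quad\sum_ir_i=0,
 \label{Phi}
\end{equation}
with $\gamma>0$. The list $x_1,\dots,x_n$ contains the previous values
with repetitions, in proportions which tend to the previous weights.

\medskip\noindent
{\em A network of columns.}
Put $h_k=r_1+\dots+r_k$. Since $h_n=0$, both $x_k$ and $h_k$ extend
periodically in $k$. Let $B=\{1,\dots,L\}^p$. We take $nL^p$ vertical
columns of equal area, labelled $(v,j)$ with $v\in B$ and $j=1,\dots,n$.
Each column is a pile of slabs of unit thickness. In column $(v,j)$ the
slab between levels $k-1$ and $k$ has coupling $x_{k+j}$; we say that it
is of type $k+j$ modulo $n$. At level $k$ we give this column the
{\em address} $u=v+h_{k+j}$. The address is only a label. It changes by
$r_i$ across a slab of type $i$.

At each level we short together the columns with the same address, so
that they share a phase $\phi_k(u)$. We join addresses which are nearest
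neighbours in $\mathbb Z^p$ by an inductive link. The strength of the
links is chosen so that the energy in Eq.~(\ref{var}) reads
\begin{equation}
 E=\frac1{n^2L^p}\sum_{\rm slabs}(x+s)(\Delta\phi)^2
 +\frac\gamma{nL^p}\sum_{\rm links}(\Delta\phi)^2,\qquad
 \phi_{k+n}(u)=\phi_k(u)+n .
 \label{E}
\end{equation}
Here $\Delta\phi$ is the phase difference across an element, and the
sums run over one period. We show that $\min E\to\Phi$ as $L\to\infty$.

For the upper bound take $\phi_k(u)=k+\zeta\cdot u$. There are $nL^p$
slabs of type $i$, each with $\Delta\phi=1+r_i\cdot\zeta$. There are
$nL^p+O(L^{p-1})$ links in direction $l$, each with
$\Delta\phi=\zeta_l$. Hence $\min E\le\Phi+O(1/L)$.

For the lower bound take the minimizer. Let $B'$ consist of the points
of $B$ at a distance greater than $1+\sum_i|r_i|_1$ from the complement
of $B$. Every point of $B$ is an address at every level. At each
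$u\in B'$ and each level $k$ there starts exactly one slab of each type
$i$, namely in the column with $v=u-h_{i-1}$ and $j\equiv i-k-1$. Let
$[\cdots]$ denote the average over $u\in B'$ and over one period in $k$.
Define $\zeta_l=[\phi_k(u+\hat l\,)-\phi_k(u)]$, where $\hat l$ is the
unit vector in direction $l$.

If the window $B'$ is shifted by a fixed vector, only $O(L^{p-1})$ links
enter or leave it. By the upper bound,
$\sum_{\rm links}(\Delta\phi)^2=O(L^p)$. The Schwarz inequality shows
that such a shift changes $\zeta_l$ by $O(L^{-1/2})$, and also that
$\zeta$ stays bounded. The phase difference across a slab of type $i$ is
\[
 \phi_{k+1}(u+r_i)-\phi_k(u)
 =\{\phi_{k+1}(u)-\phi_k(u)\}+\{\phi_{k+1}(u+r_i)-\phi_{k+1}(u)\}.
\]
The first term has average 1, by periodicity. The second is a sum of
link differences along a fixed lattice path from 0 to $r_i$, so its
average is $r_i\cdot\zeta+O(L^{-1/2})$. We keep in Eq.~(\ref{E}) only
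the slabs and links which start in $B'$. Jensen's inequality gives
\[
 \min E\ge\frac{|B'|}{L^p}\Big\{\frac1n\sum_i(x_i+s)
 \big(1+r_i\cdot\zeta+O(L^{-1/2})\big)^2+\gamma|\zeta|^2\Big\}
 \ge\Phi-O(L^{-1/2}),
\]
which proves the claim.

The network is finite, so each short is the limit of a link of large
finite strength. To restore the proportions $w_i$ exactly we add
unconnected homogeneous columns. All $w_i$ are positive, so the area
fraction $\delta'$ which this requires tends to zero with the error in
the proportions. With the links rescaled accordingly, the minimum
becomes $(1-\delta')\min E+O(\delta')$.

\medskip\noindent
{\em From the network to the planes.}
We use thin, highly conducting wires to connect distant regions, a
device known from high-contrast composites~\cite{camar}. Let each slab
consist of $M$ equal junctions. Rescaling all lengths together with
$\phi$ leaves Eq.~(\ref{var}) unchanged, so these junctions may have any
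prescribed thickness. If there are $\ell$ links per period, we move each
of them up by at most $\ell$ planes, so that no plane carries more than
one. By the Schwarz inequality along a column, this changes the phase at
each contact by at most a constant times $(\ell E/M)^{1/2}$. The
minimum, which we now call $F_{\rm net}$, is thus unaffected as
$M\to\infty$.

For fixed $M$, divide the lateral cell into stripes, one for each column
and with the area and couplings of that column. Inside each stripe
choose a rectangular pad which covers a fraction $1-\eta'$ of it. The
region outside the pads is connected. In the plane which carries a given
link, draw through this region a polygonal wire which joins the two pads
concerned and touches no other. On the wire give $\Lambda$ the constant
value for which the least in-plane energy, at unit phase difference
between its ends, equals the strength of the link. In all planes put
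$\Lambda=\Lambda_1$ on the pads and $\Lambda=\Lambda_0$ everywhere else.

As $\Lambda_1\to\infty$ the minimum in Eq.~(\ref{var}) increases to the
minimum over phases which are constant on each pad. For such phases,
keeping only the pads and the in-plane energy of the wires gives the
lower bound $(1-\eta')F_{\rm net}$. For an upper bound use the network
minimizer on the pads and nearly optimal Lipschitz profiles on the
wires. Extend them to the rest of each plane by Lipschitz functions with
the same bounds. The Josephson and charging energy outside the pads is
at most $C\eta'$, where $C$ depends on $M$ and on the network but not on
$\eta'$. The in-plane energy outside the wires vanishes as
$\Lambda_0\to0$. Taking $\Lambda_1\to\infty$, $\Lambda_0\to0$ and
$\eta'\to0$, in this order, we obtain $F_{\rm net}$.

Finally, in the region where $x=x_i$ we replace $x$ by a function which
is distributed as $\mu$ is on interval $i$. This changes
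Eq.~(\ref{var}) by a factor between 1 and $1+\eta/(a+s)$, and the stack
now has exactly the distribution $\mu$. Letting $\eta\to0$ completes the
proof.

\section{BILAYER SUPERCONDUCTORS}

Take the two junctions of a bilayer compound, with $a=\omega_I^2$,
$b=\omega_K^2$ and volume fractions $f_I$ and $f_K$. Then
\begin{equation}
 F_0=s+\bar x-\frac V{\omega_T^2+s},\qquad
 \omega_T^2=f_Ib+f_Ka,\qquad
 V=f_If_K(b-a)^2=(\omega_T^2-a)(b-\omega_T^2),
 \label{bi}
\end{equation}
where $\omega_T$ is the transverse plasmon of Ref.~\cite{mt}. In this
case the planes need not be patterned.

Fix a constant $\Lambda>0$. When a periodic pattern of the two junctions
is dilated by a large factor, the finite differences in Eq.~(\ref{var})
become derivatives. Then $F$ tends to the $zz$ component of the
effective tensor of a conductor with the phases
$\sigma_I={\rm diag}(\Lambda,\Lambda,a+s)$ and
$\sigma_K={\rm diag}(\Lambda,\Lambda,b+s)$. We use Tartar's formula for
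sequential laminates~\cite{tartar,miltonbook}. For any unit vectors
$\vec n_j$ and weights $m_j\ge0$ with sum 1, there is a limit of
periodic patterns, depending only on $f_I$, $\vec n_j$ and $m_j$, with
the effective tensor
\[
 \sigma_I+f_K(\sigma_K-\sigma_I)
 \Big[1+f_I\sum_jm_j\frac{\vec n_j\otimes\vec n_j}
 {\vec n_j\cdot\sigma_I\vec n_j}(\sigma_K-\sigma_I)\Big]^{-1}.
\]
If $\vec n_j$ makes an angle $\theta_j$ with the $c$-axis, this gives
\begin{equation}
 \frac{f_K}{F-s-a}=\frac1{b-a}
 +f_I\sum_j\frac{m_j}{s+a+\Lambda\tan^2\theta_j}.
 \label{lam}
\end{equation}

Now let $\nu$ consist of finitely many points and satisfy
Eqs.~(\ref{A}), (\ref{B}) and (\ref{variance}). Its function $F$ has the
form $s+\bar x-\sum_j\tau_j/(t_j+s)$, with $\tau_j>0$ and
$\sum\tau_j={\rm Var}\,\nu$. The zeros of $F-s-a$ are therefore real and
simple, with positive slope. None of them lies at $s>-a$, because there
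$F>s+a$ by Eq.~(\ref{A}) and $\bar x>a$. Hence
\[
 \frac1{F-s-a}=\frac1{\bar x-a}+\sum_j\frac{c_j}{s+a+\kappa_j},\qquad
 c_j>0,\quad\kappa_j\ge0,\quad
 \sum_jc_j=\frac{{\rm Var}\,\nu}{(\bar x-a)^2}.
\]
Since $\bar x-a=f_K(b-a)$, this is Eq.~(\ref{lam}) with
$\Lambda\tan^2\theta_j=\kappa_j$ and $m_j=f_Kc_j/f_I$. These weights add
up to ${\rm Var}\,\nu/V\le1$. The remaining weight is given to
$\theta=\pi/2$, which does not contribute to the sum. A general $\nu$ is
approximated by collecting the weight of each interval of a partition at
its centre of mass, which keeps the mean and does not increase the
variance. We conclude:

\medskip\noindent
{\em With two junction types, the attainable loss spectra are exactly
the probability measures on $[\omega_I^2,\infty)$ with mean $\bar x$ and
variance at most $V$. All of them are attainable with uniform planes of
any given stiffness.}
\medskip

For a single transverse mode Eqs.~(\ref{Smax}) and (\ref{bi}) give
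\begin{equation}
 \Omega>\omega_I,\qquad
 S\le\frac{(\omega_K^2-\omega_T^2)\,
 [\min(\Omega^2,\omega_T^2)-\omega_I^2]}{\Omega^4}.
 \label{Sbi}
\end{equation}
The alternating stack is the point $\Omega=\omega_T$ on the boundary of
this region. Tilted layers, with
$\Omega^2=\omega_T^2+\Lambda\tan^2\theta$, give the boundary above
$\omega_T$. Laminates with $\theta=0$ and $\pi/2$ give the boundary
below it. The same two junctions, in the same proportions, can thus
produce a transverse plasmon at any frequency above $\omega_I$, even
above $\omega_K$.

If $\omega_T^2>2\omega_I^2$ the alternating stack does not have the
strongest mode. The maximum of Eq.~(\ref{Sbi}) is then
$S=(\omega_K^2-\omega_T^2)/4\omega_I^2$, at $\Omega=\sqrt2\,\omega_I$.
For the example of Ref.~\cite{mt}, where $\omega_I$, $\omega_T$ and
$\omega_K$ are 5, 26 and 30 cm$^{-1}$, this is $S=2.24$. The alternating
stack has $S=0.32$.

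\section{SINGLE LAYER SUPERCONDUCTORS}

In Ref.~\cite{mt} the spectra of La$_{1.85}$Sr$_{0.15}$CuO$_4$ were
fitted with Eq.~(\ref{F0}) and a Gaussian distribution of $\omega_J$,
whose full width at half maximum is about 20\% of the centre frequency.
Eq.~(\ref{eps}) shows that an expression of this form holds for every
geometry of the disorder. A good fit therefore does not show that the
junctions are laterally uniform, and it measures $\nu$ rather than
$\mu$.

Read as conditions on $\mu$, Eqs.~(\ref{A})--(\ref{C}) are all that
follows from such a fit in our model. The fitted mean of $\omega_J^2$ is
the true one, the fitted variance is only a lower bound, and the shape
is not determined. For example, take any $a>0$ below the support of
$\nu$ (the Gaussian must be cut off at a positive frequency), and any
$b$ with $(\bar x-a)(b-\bar x)\ge{\rm Var}\,\nu$. By the previous
section a crystal with uniform planes and only these two couplings
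reproduces the fit to any accuracy.

More can be said when the length scale of the disorder is known. Random
substitution of La by Sr was suggested in Ref.~\cite{mt} as a possible
origin of the peak, and we can test this without assuming that the
disorder is weak. Let $\Lambda$ and the spacing $d$ be constant. In
terms of Fourier components with lateral wavevector $\vec q$ and
$c$-axis wavevector $k$, the in-plane energy is
$\sum\kappa\,|e_{\vec q k}|^2$, where
\[
 \kappa=\frac{\bar x\lambda_J^2q^2}{4\sin^2(kd/2)},\qquad
 \lambda_J^2=\frac{\Lambda d^2}{\bar x}.
\]
Components with $k=0$ and $q\ne0$ are forbidden, which corresponds to
$\kappa=\infty$. Put $e=1+e'$ and $x=\bar x+x'$ in Eq.~(\ref{var}). Then
\[
 F(0)=\bar x+\min_{\av{e'}=0}\Big[2\av{x'e'}+\av{xe'^2}
 +\sum\kappa\,|e'_{\vec qk}|^2\Big].
\]
Replacing $x$ by $a$ or by $b$ in the second term, and minimizing each
Fourier component, we obtain
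\begin{equation}
 \sum\frac{|x'_{\vec qk}|^2}{b+\kappa}\le\bar xW\le
 \sum\frac{|x'_{\vec qk}|^2}{a+\kappa}.
 \label{two}
\end{equation}

Suppose that different barriers are statistically independent. Let the
covariance of $x$ within a barrier be $\Gamma(\vec r)$, with
$\Gamma(0)=V$ and $\int|\Gamma|\,d^2r\le\pi\xi^2V$. Its Fourier
transform obeys $0\le P(\vec q)\le\pi\xi^2V$ and
$\int P\,d^2q/(2\pi)^2=V$. The function $1/(a+\kappa)$ is concave in
$4\sin^2(kd/2)$, whose average over $k$ is 2. For a large sample the
disorder average of Eq.~(\ref{two}) therefore gives
\[
 \bar xW\le\int\frac{d^2q}{(2\pi)^2}\,
 \frac{P(\vec q)}{a+\bar x\lambda_J^2q^2/2}.
\]
The denominator increases with $q$. The integral is thus largest when
$P$ has its maximal value on the disc $q<2/\xi$ and vanishes outside it.
This yields
\begin{equation}
 W\le\frac V{\bar x^2}\,\frac{\xi^2}{2\lambda_J^2}\,
 \ln\Big(1+\frac{\bar x}a\,\frac{2\lambda_J^2}{\xi^2}\Big).
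 \label{nogo}
\end{equation}
For arbitrary correlations between barriers one uses $\sin^2\le1$
instead, and $2\lambda_J^2$ is replaced by $\lambda_J^2$. The logarithm
is the one familiar from the Born approximation. Eq.~(\ref{nogo}),
however, is a bound for disorder of any strength and for any
compressibility.

The fit of Ref.~\cite{mt} corresponds to
$W\approx{\rm Var}\,\nu/\bar x^2\approx4(0.2/2.355)^2\approx0.03$. The
values $\omega_J=48$ cm$^{-1}$ and $\epsilon_\infty=22$ used there give
$\lambda_c\approx7\,\mu$m. With $d=0.66$ nm and
$\lambda_{ab}=0.25\,\mu$m~\cite{gomez} we have
$\lambda_J\approx d\lambda_c/\lambda_{ab}\approx19$ nm. For uncorrelated
substitution we assume $\xi=0.5$ nm, slightly more than the in-plane
lattice constant. Even if the coupling fluctuates by 100\%
($V=\bar x^2$) and falls locally to $a=\bar x/10$, Eq.~(\ref{nogo})
gives $W<0.004$. With $a=\bar x/1000$ it gives $W<0.006$. With these
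parameters, disorder on the atomic scale falls short of the fitted
weight by a factor of five or more. Patches of order 10 nm, as used in
Ref.~\cite{gomez}, are allowed by the bound.

\section{CONCLUSIONS}

The multilayer formula describes one extreme member of the set of
$c$-axis spectra which are compatible with a given distribution of
Josephson couplings. We have shown that this set is given exactly by
Eqs.~(\ref{A})--(\ref{C}). This fixes what a linear $c$-axis spectrum
can reveal about the couplings in the model, and which transverse
plasmons can be designed from given junctions. For
La$_{2-x}$Sr$_x$CuO$_4$ the weight of the peak points to inhomogeneity
on a scale of nanometres or more.

The general construction uses a high contrast in the stiffness of the
planes. It establishes the limits of the model and is not meant as a
recipe for growth. Two problems remain open: the attainable set for
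uniform planes with three or more junction types, and the attainable set
at finite compressibility.

\end{document}
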